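# Pointwise Scaling for the Two-Point Percolation Backbone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the probability that the backbone joining two sites at distance $r$, in a critical two-dimensional system of size $L$, has mass exactly $m$. We prove matching upper and lower bounds, uniform in $r$, $L$ and $m$, for bond percolation on the square lattice and site percolation on the triangular lattice. On the latter, where the exponents are known, the distribution is a power law $m^{-\tau_B}$ between two cutoffs, with exponents $1/(d_B-1)$ and $2/(2-d_B)$. The average mass scales as $L^{d_B-\psi}r^{\psi}$. If the two sites are only required to be connected, then $\tau_B=2/d_B$ and $\psi=2-d_B$, as Barthélémy, Buldyrev, Havlin and Stanley proposed. If they must lie on a spanning cluster, these relations fail and are replaced by $\tau_B=d_f/d_B$ and $\psi=d_f-d_B$.

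---

At the percolation threshold, large clusters are fractals, with dimension $d_f=91/48$ in $d=2$ [1,2]. When fluid is driven between two points of a cluster, only the backbone carries the flow. Its dimension $d_B$ was long known only numerically. Nolin, Qian, Sun and Zhuang [3] proved that on the triangular lattice $d_B=2-\xi$, where $\xi=0.356666\ldots$ is the root in $(1/4,2/3)$ of
$$\tfrac14\sqrt{36\xi+3}+\sin\!\big(\tfrac{2\pi}{3}\sqrt{12\xi+1}\big)=0 .$$
Sun, Xu and Zhuang [4] then found the corresponding annulus crossing formula.

The distribution of the backbone mass $M_B$ between two wells is less well understood. From simulations and a blob argument based on Ref. [5], Barthélémy *et al.* [6] proposed $P(M_B)\sim M_B^{-\tau_B}$ and $\langle M_B\rangle\sim L^{d_B-\psi}r^\psi$, with $\tau_B=d/d_B$ and $\psi=d-d_B$. Araújo *et al.* [7] fitted the upper cutoff by $\exp[-(M_B/M_0)^{1.5}]$. Janssen and Stenull [8] used field theory to predict a lower cutoff with exponent $1/(d_B-1)$. They also obtained a different power law, $\tau_B=1+(d-1/\nu)/d_B$, which is about $1.76$ when read at $d=2$.

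Here we prove bounds on the probability of each individual value of $M_B$, for every separation of the wells. They decide between these predictions, and they show that the exponents depend on how the wells are sampled.

The closest rigorous work concerns whole clusters. Van den Berg and Conijn [9] used the independent contributions inside open circuits to steer a cluster mass into a macroscopic interval and to prove anticoncentration. We borrow this device. We also adapt the moment method of Nguyen [10], and our upper cutoff is an analogue of Kiss's bound for the largest cluster [11]. Factorizing a characteristic function by conditioning is classical [12]. The main additional steps are to find such circuits in the backbone at every scale, and to reach a prescribed integer mass at the correct cost.

We treat bond percolation on $\mathbb Z^2$ and site percolation on the triangular lattice, drawn as $\mathbb Z^2$ with one diagonal per face. In both cases $p=1/2$. An *element* is a bond or a site, respectively. Paths are self-avoiding, disjoint means vertex-disjoint, and closed paths in the bond model are dual paths. Distances are in the sup norm, and $Q(z,n)=z+[-n,n]^2$.

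The system is $\Lambda=Q(0,L/2)$. The wells are $A,B=(\mp r/2,0)$, with $r,L$ even and $2\le r\le L$. The backbone $\mathcal B$ is the union of the open paths from $A$ to $B$ in $\Lambda$, and $M_B$ is its number of elements. We consider two ensembles, $P_\sigma=P(\,\cdot\mid\mathcal E_\sigma)$:

- $\mathcal E_0$: $A$ and $B$ are connected in $\Lambda$.
- $\mathcal E_1$: in addition, their cluster in $\Lambda$ touches the top and bottom sides.

Let $\pi_1(k,n)$ be the probability of an open path from $Q(0,k)$ to $\partial Q(0,n)$, and $\rho(k,n)$ that of two disjoint such paths. Both equal $1$ if $k\ge n$, and we omit $k$ when $k=1$. Set
$$s(n)=n^2\rho(n),\qquad w(n)=\rho(n)/\pi_1(n)^\sigma .$$
Thus $s(n)$ plays the role of $n^{d_B}$. Given $m$, let $n_m$, $\ell_-$ and $\ell_+$ be the smallest positive integers with
$$s(n_m)\ge m,\qquad r\,\ell_-\rho(\ell_-)\ge m,\qquad L^2\rho(\ell_+)\le m ,$$
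and put
$$U=r/\ell_-+(L/\ell_+)^2 .$$
Informally, $n_m$ is the natural extent of a backbone of mass $m$. A light backbone is confined to a channel of width $\ell_-$, and a heavy one fills the system with a mesh of spacing $\ell_+$.

Below, $c,C,\epsilon$ are positive constants independent of $m$ and of all lengths. They may change from line to line, and $\asymp$ means equality up to such constants.

We start with the distribution.

**Theorem.** *For both lattices, both ensembles, all $r\le L$ and all integers $Cr\le m\le cL^2$,*
$$\frac cm\,\frac{w(n_m)}{w(r)}\,e^{-CU}\;\le\;P_\sigma(M_B=m)\;\le\;\frac Cm\,\frac{w(n_m)}{w(r)}\,e^{-cU}.\tag{1}$$
*The upper bound holds for every $m\ge1$.*

Up to constants, this range contains all possible masses. The quantity $U$ is bounded for $s(r)\le m\le s(L)$. This window is a single peak when $r\approx L$ and a long power-law regime when $r\ll L$.

For the triangular lattice we can insert the exponents. By Ref. [4], the limiting probabilities of one open crossing and of two disjoint open crossings of an annulus with radius ratio $t<1$ are $\asymp t^{5/48}$ and $\asymp t^{\xi}$. Define $\psi=\xi-5\sigma/48$ and $\tau_B=1+\psi/d_B$, that is,
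$$\begin{aligned}\sigma=0:&\quad \psi=2-d_B\approx0.3567,&&\tau_B=2/d_B\approx1.2170,\\ \sigma=1:&\quad \psi=d_f-d_B\approx0.2525,&&\tau_B=d_f/d_B\approx1.1537.\end{aligned}\tag{2}$$

**Corollary 1.** *Let $r\to\infty$ and $r/L\to\lambda\in[0,1]$. Every such sequence has a subsequence along which*
$$s(r)P_\sigma(M_B=m)-F\big(m/s(r)\big)\to0$$
*uniformly in $m$, where $F$ is an infinitely differentiable probability density, positive on $(0,\infty)$. On the triangular lattice,*
$$c\,x^{-\tau_B}e^{-C\Phi(x)}\le F(x)\le C\,x^{-\tau_B}e^{-c\Phi(x)},\qquad \Phi(x)=x^{-1/(d_B-1)}+(\lambda^{d_B}x)^{2/\xi},\tag{3}$$
*with constants independent of $x$ and $\lambda$.*

The lower cutoff exponent, $1/(d_B-1)\approx1.554$, is the one predicted in Ref. [8]. The power law of that reference does not hold for the planar backbone. The asymptotic upper cutoff exponent is $2/\xi\approx5.607$, well above the value fitted in Ref. [7].

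We turn to the average mass.

**Corollary 2.** *For each fixed $q>0$,*
$$\langle M_B^q\rangle_\sigma\asymp\sum_{n=r,2r,4r,\ldots\le L}s(n)^q\,\frac{w(n)}{w(r)} .\qquad\text{In particular,}\quad\langle M_B\rangle_\sigma\asymp s(L)\,\frac{w(L)}{w(r)} .\tag{4}$$

On the triangular lattice, $\langle M_B\rangle_\sigma/s(L)$ is therefore within constant factors of $\lambda^\psi$ in the limit, for all $0<\lambda\le1$. On either lattice, the two ensemble averages differ by a factor of order $1/\pi_1(r,L)$, which diverges with $L/r$. Reference [6] describes its wells as belonging to the infinite cluster, which suggests $\mathcal E_1$. Its measured values, $\psi=0.37\pm0.02$ and $\tau_B=1.20\pm0.03$, are those of $\mathcal E_0$.

We now prove these statements. We use the Russo–Seymour–Welsh (RSW) bounds, the FKG and BK inequalities [1], and Reimer's inequality [13]. The last says that two events occur on disjoint sets of elements with probability at most the product of their probabilities. Lengths are rounded to integers. Scales below a fixed $\ell_0$ affect only the constants.

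Two standard arm estimates are needed [14]. The first is quasi-multiplicativity,
$$\pi_1(j,k)\pi_1(k,n)\asymp\pi_1(j,n),\qquad\rho(j,k)\rho(k,n)\asymp\rho(j,n)\qquad(j\le k\le n).$$
It follows by gluing arms to an open circuit. It also holds for one arm from a well inside $\Lambda$, with circuits replaced by arcs where they meet the boundary.

The second is that five arms, three open and two closed with the closed arms nonadjacent, have probability $\asymp(k/n)^2$. By Reimer's inequality and duality this probability is at most $C\rho(k,n)^2\pi_1(k,n)$. With BK and RSW, this gives
$$c(k/n)^{1-\epsilon}\le\rho(k,n)\le\pi_1(k,n)^2\le C(k/n)^{\epsilon}.\tag{5}$$
Hence $c(n/k)^{1+\epsilon}\le s(n)/s(k)\le C(n/k)^{2-\epsilon}$ for $k\le n$, and $s(n_m)\asymp m$.

To keep track of the conditioning, let $\mathcal A_n$ be the event that

- each well is joined in $\Lambda$ to distance $\min(n,r/4)$, and
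- if $n>2r$, two disjoint open paths join $Q(A,2r)$ to $\partial Q(A,n)$.

It occurs whenever $\mathcal B$ extends beyond distance $n$ from $A$. Put $W(n)=P(\mathcal A_n)\,\pi_1(n,L)^\sigma$. Doubling $n$ changes $W$ by a bounded factor.

Let $\theta\ge2$, $n\le\ell\le L$ and $r\le\theta\ell$. Suppose an event $\mathcal D$ depends only on elements whose distance from $\{A,B\}$ lies in $[n/\theta,\theta n]$. Then
$$P(\mathcal E_\sigma\cap\mathcal A_\ell\cap\mathcal D)\le\theta^C\,W(\ell)\,P(\mathcal D).\tag{6}$$
To see this, discard the parts of the arms in $\mathcal A_\ell$ between the scales $n/(2\theta)$ and $4\theta n$. If $\sigma=1$, retain also the arm from $Q(A,3\theta\ell)$ to distance $L/2$. The retained events and $\mathcal D$ are independent, and quasi-multiplicativity gives (6).

From (6), RSW gluing and quasi-multiplicativity,
$$P(\mathcal E_\sigma)\asymp W(r),\qquad W(n)/W(r)\asymp w(n)/w(r)\quad(r/2\le n\le L).\tag{7}$$

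We first bound the mass from above. Call an element *$n$-armed* if it lies on an open path whose two ends are at distance at least $n$ from it. This event is determined within distance $n+1$ and has probability $\asymp\rho(n)$.

**Lemma 1.** *Let $Z$ count the $n$-armed elements of a set covered by $N$ boxes of radius $n$. Then $\langle e^{cZ/s(n)}\rangle\le e^{CN}$.*

*Proof.* Take one box and $k\ge2$ distinct elements in it. Let $\delta_i$ be the distance from the $i$th to the nearest other one. Using disjoint boxes of radii $\delta_i/3$, all $k$ elements are $n$-armed with probability at most $\prod_iC\rho(\delta_i)$.

Break ties by smallest index. There are at most $k^k$ nearest-neighbor maps, and each component of such a map is a tree with one doubled edge. By (5),
$$\sum_{|x|\le2n}\rho(|x|)^j\le Cn^2\rho(n)^j,\qquad j=1,2 .$$
Sum over the positions of the leaves in turn, and last over each doubled edge. Each map contributes at most $(Cs(n))^k$. Therefore $\langle\binom Zk\rangle\le(Cs(n))^k$, which is also true for $k=1$. Summing the binomial series gives $\langle(1+c/s(n))^Z\rangle\le2$.

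In general, cover the set by $CN$ grid boxes. Split them into a bounded number of classes, with independent counts within each class, and apply Hölder's inequality. ∎

**Lemma 2.** *Let $S$ be a rectangle containing the wells and covered by $N$ boxes of radius $\ell\le L$. Then*
$$P(\mathcal E_\sigma\cap\mathcal A_\ell,\ \mathcal B\subset S,\ M_B\ge y)\le W(\ell)\,e^{CN-cy/s(\ell)} .$$

*Proof.* We use (6) with $\theta=CN$. It gives the claim directly when $y/s(\ell)$ is bounded, so assume that this ratio is large.

Let $Z_\ell$ count the $\ell$-armed elements of $S$ at distance at least $4\ell$ from the wells. For $n=\ell/2,\ell/4,\ldots\ge1$, let $Z_n$ count the $n$-armed elements at distance in $[4n,8n)$ from the wells. If $\mathcal B\subset S$, then $M_B\le C+\sum_nZ_n$. Hence $M_B\ge y$ forces $Z_n\ge cy\sqrt{n/\ell}$ for some $n$.

By Lemma 1, (6) and $s(\ell)/s(n)\ge c\ell/n$, the contribution of this $n$ is at most
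$$W(\ell)\exp\!\big[CN-c\sqrt{\ell/n}\;y/s(\ell)\big].$$
Sum over $n$. ∎

Next we split the mass into independent parts. A *blob* is a maximal 2-connected open subgraph of a region. The backbone becomes a blob if an extra bond $AB$ is added. Blobs and backbones thus share the following property:

(∗) They contain every open path in the region that joins two of their vertices. Hence they contain every open circuit in the region that shares two vertices with them.

For $\ell\ge\ell_0$, call the points $z\in5\ell\mathbb Z^2$ *centers*. The *$\ell$-pocket* at $z$ is the outermost open circuit $\Gamma$ in $Q(z,2\ell)$ surrounding $Q(z,\ell)$, if there is one. Its mass $X(\Gamma)$ is the number of elements strictly inside $\Gamma$ that lie on an open path joining two distinct vertices of $\Gamma$.

Consider the pockets whose boxes $Q(z,2\ell)$ lie in $\Lambda\setminus\{A,B\}$. Let $\mathcal F_\ell$ record these circuits and all elements not strictly inside them. Given $\mathcal F_\ell$, the interiors are independent critical configurations. Call a pocket *active* if it lies in $\mathcal B$. Then
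$$M_B=M_{\rm out}+\sum_{\Gamma\ \rm active}X(\Gamma),\tag{8}$$
where $M_{\rm out}$ and the set of active pockets are determined by $\mathcal F_\ell$.

Indeed, an interior attaches only to its circuit, and a circuit stays connected when one vertex is removed. So the interior cannot affect which other elements are connected, or which are separated by a single vertex. By (∗), an interior element belongs to $\mathcal B$ exactly when the pocket is active and the element is counted by $X(\Gamma)$.

The event $\mathcal E_\sigma$ and the largest distance from $A$ to a point of $\mathcal B$ are also determined by $\mathcal F_\ell$. The same decomposition applies to $X(\Gamma)$ itself, using smaller pockets inside $\Gamma$ and the blob of $\Gamma$ in place of $\mathcal B$.

Call an $\ell$-pocket *regular* if $\langle X(\Gamma)^3\rangle\le Ks(\ell)^3$, where the average is over its interior. This is a property of the curve $\Gamma$. The constant $K$ must be large in Lemmas 4 and 6, and neither requirement involves a constant that depends on $K$.

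**Lemma 3.** *A given center carries an irregular pocket with probability at most $C/K$, with $C$ independent of $K$. Write $s=s(\ell)$. Every pocket has $\langle X\rangle\ge cs$, and every regular pocket satisfies*
$$P(X\ge cs)\ge c,\qquad|\langle e^{itX}\rangle|\le e^{-ct^2s^2}\quad\text{for }|t|s\le c .$$

*Proof.* An element counted by $X$ lies on a common open circuit with any given vertex of $\Gamma$, so it is $(\ell/2)$-armed. Lemma 1 and Markov's inequality give the first claim.

Let $X'$ be the contribution of $Q(z,\ell/2)$ to $X$. Extend the interior by an independent configuration. Every $4\ell$-armed element of $Q(z,\ell/2)$ is then counted, so $\langle X'\rangle\ge cs$.

With probability at least $c$, a closed circuit in $Q(z,\ell)$ forces $X'=0$. Thus $\operatorname{Var}X'\ge cs^2$. Both $X'$ and $X-X'$ are increasing functions of the interior, so FKG gives $\operatorname{Var}X\ge cs^2$.

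For a regular pocket, the first displayed bound is the Paley–Zygmund inequality. For the second, take an independent copy $\tilde X$ and write
$$|\langle e^{itX}\rangle|^2=\langle\cos t(X-\tilde X)\rangle\le1-t^2\operatorname{Var}X+CK|t|^3s^3 .\qquad∎$$

A *ring* at a center $z$ is an open circuit in $Q(z,5\ell)$ surrounding $Q(z,4\ell)$. It passes through $Q(z',\ell)$ for each of the four neighboring centers $z'$. The next lemma uses rings to attach many pockets to every crossing of a rectangle.

**Lemma 4.** *Let $V=[0,n]\times[0,h]$ with $h\le4n$, and $V^+=[0,n]\times[0,h+n]$. There is an event determined by $V^+$, of probability at most $Ce^{-cn/\ell}$, outside which the following holds. Every blob or backbone formed in a region containing $V^+$, and containing a left–right crossing of $V$, contains at least $cn/\ell$ regular $\ell$-pockets whose boxes lie in $V^+$. The same holds for translates and for the other axis orientations.*

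*Proof.* We may assume $\ell\le n/100$.

Take a largest family of disjoint open left–right crossings of the left quarter of $V$. By Menger's theorem we can mark one vertex on each, its *tip*, so that every open crossing of this quarter contains a tip. Call the part of each crossing from the left side to its tip a *stub*. Define tips and stubs in the right quarter symmetrically. These choices depend only on the two quarters. By RSW and BK, the expected number of pairs of a left and a right tip is bounded.

Any open crossing $\gamma$ of $V$ meets both left and right stubs. Take a subpath from a left stub to a right stub that has no other vertex on a stub. It must start at a tip. Otherwise the beginning of that stub, continued along the subpath, would cross the left quarter and avoid all tips. Likewise it ends at a tip.

For each pair of tips, let $\zeta$ be the lowest open path in $V$ that joins them and avoids all other stub vertices, if such a path exists. By (∗), any blob or backbone containing $\gamma$ contains one of these paths $\zeta$. It therefore suffices to treat one pair, conditionally on the two quarters and on $\zeta$.

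With its two stubs, $\zeta$ crosses $V$. As usual for a lowest path, the elements above it in the middle half of $V^+$ are unbiased. Complete them to an auxiliary critical configuration by sampling all other elements afresh.

Choose $cn/\ell$ columns of centers in the middle third, $15\ell$ apart. In each column, lower the box $Q(z,3\ell)$ from above $V$ in steps of $5\ell$, and stop at the last center $z$ before it meets $\zeta$. This box lies above $\zeta$, while $\zeta$ enters $Q(z',3\ell)$, where $z'=z-(0,5\ell)$.

By RSW, FKG and Lemma 3, the auxiliary configuration has a regular pocket at $z$ and a ring at $z'$ with probability at least $c-C/K\ge c/2$. These events are independent for different columns.

When this event occurs, $\zeta$ meets the ring in at least two vertices. Take the arc of the ring through a point of $Q(z,\ell)$, between consecutive vertices of $\zeta$. It lies above $\zeta$, so it is open in the original configuration. It leaves $Q(z,2\ell)$ in both directions, so it shares two vertices with the pocket. By (∗), every blob or backbone containing $\zeta$ contains the arc and the pocket.

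A binomial tail bound and a union bound over the pairs of tips finish the proof. ∎

We can now prove the upper bound in (1). For $R=r/2,r,2r,\ldots<L$, let $\mathcal E^R$ be the part of $\mathcal E_\sigma$ on which the largest distance from $A$ to a point of $\mathcal B$ lies in $(R,2R]$. These events partition $\mathcal E_\sigma$, and $\mathcal E^R\subset\mathcal A_R$.

Put $n=R/100$ if $R\ge400r$, and $n=r/10$ otherwise, so that $n\asymp R$. On $\mathcal E^R$ the backbone crosses $Q(A,2n)\setminus Q(A,n)$. It therefore crosses, in the short direction, one of the four rectangles forming this annulus, truncated to $\Lambda$. Each rectangle that can be crossed has an extension $V^+\subset\Lambda$ at distance $\asymp R$ from $\{A,B\}$: extend the top and bottom rectangles to the right, and the others upward. Lemma 4 and (6) give, for every $\ell\ge\ell_0$,
$$P\big(\mathcal E^R,\ \text{fewer than }cR/\ell\text{ regular active }\ell\text{-pockets}\big)\le CW(R)\,e^{-cR/\ell}.\tag{9}$$

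For each $0<|t|\le\pi$ there is a scale $\ell$ with $|t|s(\ell)\asymp1$ at which all regular pockets satisfy $|\langle e^{itX}\rangle|\le e^{-c}$. For small $|t|$ this is Lemma 3. For the remaining $t$, take $\ell=\ell_0$. Compare the fully open interior with the one in which only a central element is closed. Their masses differ by exactly one, and each has probability at least $c$, which gives the claim.

Condition on $\mathcal F_\ell$ at this scale and use (8) and (9). Since $|t|s(R)\le C(1+R/\ell)^2$, we obtain
$$\big|\langle e^{itM_B}\mathbf 1_{\mathcal E^R}\rangle\big|\le CW(R)\,e^{-c\sqrt{|t|s(R)}},\qquad|t|\le\pi .\tag{10}$$
Write $p_R(m)=P(\mathcal E^R,M_B=m)$. Fourier inversion gives
$$|p_R(m+1)-p_R(m)|\le CW(R)/s(R)^2 .\tag{11}$$

Let $\ell_\pm^R$ and $U_R$ be defined as $\ell_\pm$ and $U$, with both $r$ and $L$ replaced by $R$. We claim that
$$P(\mathcal E^R,\ m\le M_B\le2m)\le CW(R)\,e^{-cU_R}.\tag{12}$$
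Let $J$ be a large constant. For $\ell=J\ell_-^R$, (5) gives $(R/\ell)s(\ell)\ge cJ^\epsilon m$. By (9), Lemma 3 and a binomial tail bound,
$$P(\mathcal E^R,M_B\le2m)\le CW(R)e^{-cR/\ell}.$$
For $\ell=J\ell_+^R$, (5) gives $m/s(\ell)\ge cJ^\epsilon(R/\ell)^2$. If $\ell\le R$, Lemma 2 with $S=Q(A,2R)$ gives
$$P(\mathcal E^R,M_B\ge m)\le CW(R)e^{-c(R/\ell)^2}.$$
Here the ratio $W(\ell)/W(R)$, at most polynomial in $R/\ell$, has been absorbed in the exponential. If $\ell>R$, the same bound follows from $P(\mathcal E^R)\le CW(R)$. The smaller of the two bounds yields (12).

Now average $p_R$ over the integers in $[m,m+h]$, where $0<h\le m$. By (11) and (12),
$$p_R(m)\le CW(R)\Big[\frac{e^{-cU_R}}h+\frac h{s(R)^2}\Big].$$
Choosing $h=e^{-cU_R/2}\min\{m,s(R)\}$ gives, with a smaller $c$,
$$p_R(m)\le\frac{CW(R)\,e^{-cU_R}}{\min\{m,s(R)\}} .\tag{13}$$

It remains to sum over $R$. Only terms with $m\le CR^2$ are nonzero. For these, minimality gives $(R/\ell_+^R)^2\asymp m/s(\ell_+^R)$. Since $\ell_+^R\le\ell_+$ and $\ell_-^R\le C\ell_-$, we get $U_R\ge cU$.

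Moreover, $\ell_-^R\le n_m$ if $R\ge n_m$, and $\ell_+^R\le R$ if $R<n_m$. Therefore
$$U_R\ge c\kappa,\qquad\kappa=\max\{R/n_m,\ n_m/R\}.$$
By (5), (7) and (13),
$$\frac{p_R(m)}{P(\mathcal E_\sigma)}\le\frac Cm\,\frac{w(n_m)}{w(r)}\,e^{-cU}\,\kappa^Ce^{-c\kappa}.$$
The last two factors have a bounded sum over the dyadic values of $R$. This proves the upper bound.

For the lower bound, we first show that a family of pockets can supply a prescribed integer mass.

**Lemma 5.** *There is a constant $K_1$ with the following property. For each $T\ge K_1$ there are $N_T$ and $C_T$ such that, if $k,\ell\ge N_T$ and $s=s(\ell)$, the independent masses of any $k$ regular $\ell$-pockets satisfy*
$$P(X_1+\cdots+X_k=y)\ge e^{-C_Tk}/s$$
*for every integer $y\in[K_1ks,Tks]$.*

*Proof.* We establish two facts about a regular pocket $\Gamma$ at $z$.

Put $n=\ell/10$, and let $\mathcal D$ be the event that the blob of $\Gamma$ meets $Q(z,n)$. By RSW, $P(\mathcal D)\ge c$. For $\ell'\le n/100$, this event does not depend on the interiors of the $\ell'$-pockets. It forces the blob to cross $Q(z,2n)\setminus Q(z,n)$. The derivation of (9)–(11) therefore applies inside $\Gamma$, with $W$ replaced by $1$. It shows that $f(x)=P(X=x,\mathcal D)$ has increments of size at most $C/s^2$.

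By regularity, $\sum_{x\le K_1s}f(x)\ge c$ for a suitable $K_1$. So $f(x_\Gamma)\ge c/s$ at some integer $x_\Gamma\in[0,K_1s]$. The increment bound then gives the first fact:
$$P(X=x)\ge c/s\qquad\text{for }|x-x_\Gamma|\le h:=\lfloor cs\rfloor .\tag{14}$$

Next put $\ell'=\ell/j$, with $j$ large depending on $T$. Require rings and pockets at all centers of scale $\ell'$ in $Q(z,\ell/2)$. Require also an open path that joins two vertices of $\Gamma$ and passes inside one of these rings. By RSW and FKG, this has probability at least $c_j>0$.

Neighboring rings share two vertices, and each pocket shares two vertices with a neighboring ring. By (∗), the blob of $\Gamma$ then has at least $cj^2$ active $\ell'$-pockets. The event that it has this many is determined by $\mathcal F_{\ell'}$. On that event, Lemma 3 and (5) give
$$\langle X\mid\mathcal F_{\ell'}\rangle\ge cj^2s(\ell')\ge cj^\epsilon s\ge6Ts .$$
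Hence $\langle X\mathbf 1_{X\ge3Ts}\rangle\ge3Tsc_j$. Regularity and the Cauchy–Schwarz and Markov inequalities give the second fact:
$$P(3Ts\le X\le T's)\ge c_T>0,\tag{15}$$
where $T'$ depends only on $T$.

Let $x_i$ be the value $x_\Gamma$ for the $i$th pocket, and put
$$\Sigma_j=X_1+\cdots+X_j+x_{j+1}+\cdots+x_k .$$
Then $\Sigma_0\le y$. Reveal $X_1,X_2,\ldots$, requiring each to lie in the interval of (15), and stop at the first $j\ge0$ with $\Sigma_j\ge y$. This succeeds with probability at least $c_T^k$. On success, $j\le\lceil k/3\rceil$ and $\Sigma_j-y\le T's$.

Relabel the remaining $k'=k-j\ge k/2$ variables from $1$ to $k'$. Their deviations $X_i-x_i$ must sum to $y-\Sigma_j$. If $N_T$ is large, there is an integer solution with all deviations at most $h/2$ in absolute value.

Add $t_i-t_{i-1}$ to the $i$th deviation, where $t_0=t_{k'}=0$ and the other $t_i$ are integers in $[0,h/2]$. This gives at least $(h/2)^{k'-1}$ distinct solutions. By (14), each has probability at least $(c/s)^{k'}$. Their total probability is at least $e^{-Ck}/s$. ∎

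We next build a backbone with a chosen number of pockets and a controlled mass. Let $\ell_0\le\ell\le L/1000$. A *frame* is the set of centers in $[-a,a]\times[-b,b]$, where $a,b$ are multiples of $5\ell$ and
$$\min\{r/2,\ L/2-10\ell\}\le a\le L/2-5\ell,\qquad0\le b\le L/4 .$$

**Lemma 6.** *There is a constant $C_2$ such that, for any frame with $N\ge16$ centers, the following event has probability at least $W(\ell)e^{-CN}$: $\mathcal E_\sigma$ occurs, the number of regular active $\ell$-pockets lies in $[N/2,C_2N]$, and $M_B\le C_2Ns(\ell)$.*

*Proof.* Let $S$ be the rectangle of the frame enlarged by $200\ell$. Let $\mathcal H$ be the increasing event, determined in $S$, that

- every center of the frame has a ring;
- every such center farther than $3\ell$ from the wells has a pocket;
- $A$ and $B$ are joined to the rings by two disjoint open paths in $S\cap\Lambda$.

The union of the rings is 2-connected. On $\mathcal H$, property (∗) shows that $\mathcal B$ contains all the rings and at least $N-4$ pockets. In particular $\mathcal H\subset\mathcal E_0\cap\mathcal A_\ell$.

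By RSW and FKG, $P(\mathcal H)\ge e^{-CN}P(\mathcal A_\ell)$. Indeed, if $r\ge100\ell$, each well is within $10\ell$ of a center, and we extend its arm to a ring within distance $20\ell$. If $r<100\ell$, each well lies inside a ring, and we extend the arms to two disjoint paths reaching $\partial Q(0,100\ell)$. For this, continue the arms of $A$ and $B$ to the left and right, respectively. When $\ell>2r$, join them through an open circuit to the two outer arms of $\mathcal A_\ell$, and extend these.

Surround $S$ by a band of width $\ell$. Remove from it the two *gaps*, at the top and bottom, where the horizontal coordinate lies in $(-\ell,\ell)$. Let $\mathcal W$ be the event that each remaining half contains a closed path from gap to gap. Then $P(\mathcal W)\ge e^{-CN}$. The event $\mathcal G=\mathcal H\cap\mathcal W\cap\mathcal E_\sigma$ satisfies
$$P(\mathcal G)\ge W(\ell)e^{-C_0N},\tag{16}$$
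with $C_0$ independent of $K$.

For $\sigma=0$, (16) follows by independence. For $\sigma=1$, choose $n_0\le CN\ell$ so that $Q(0,n_0)$ contains the band. Add an open vertical crossing of the central strip of width $\ell$, between the heights $\pm\min\{4n_0,L/2\}$. It passes through both gaps and meets the central ring, and it costs at most a factor $e^{-CN}$. If $4n_0<L/2$, join it to the top and bottom of $\Lambda$ outside $Q(0,n_0)$. By RSW gluing, this costs at most a factor $c\pi_1(n_0,L)\ge c\pi_1(\ell,L)$. The added events are increasing and use none of the elements that determine $\mathcal W$, so FKG gives (16).

We now remove three bad parts of $\mathcal G$, each of probability at most $P(\mathcal G)/4$.

The first is that at least $N/4$ of the pockets in $\mathcal H$ are irregular. Different centers are independent, so by (6) and Lemma 3 its probability is at most
$$N^CW(\ell)\,2^N(C/K)^{N/4}.$$
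By (16), this is small enough when $K$ is large.

The second is that some open path $\gamma$ from $A$ to $B$ in $\Lambda$ reaches distance $J\ell$ from $S$, where $J$ is a large constant. After its last preceding visit to $S$, the path must pass through a gap. Staying outside $S$, it then crosses three fixed disjoint annuli around that gap, each with ratio of radii at least $cJ^{1/3}$.

If $\sigma=1$, choose open paths from the top and bottom of $\Lambda$, each stopped at its first contact with $\gamma$. One of the three annulus crossings, say $\gamma'$, contains neither contact point. If $\sigma=0$, let $\gamma'$ be any of the three.

The event $\mathcal G$ is guaranteed by the elements of $S$, the two closed paths, the stopped paths and the rest of $\gamma$. This is because the wells are connected inside $S$, and each contact point is still joined to a well. None of these elements belongs to $\gamma'$. Reimer's inequality, applied to each of the six annuli, bounds this part by $CJ^{-c}P(\mathcal G)$. Fix $J$ so that this is at most $P(\mathcal G)/4$.

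The third is that $\mathcal B$ stays within $J\ell$ of $S$ but $M_B>C_2Ns(\ell)$. This neighborhood is covered by $CN$ boxes of radius $\ell$. Lemma 2 and (16) give the required bound when $C_2$ is large.

On the rest of $\mathcal G$, the number of regular active pockets lies between $N-4-N/4\ge N/2$ and $CN$. ∎

We combine the last two lemmas. Put $C_3=C_2(1+K_1)$, and suppose a frame satisfies
$$C_3Ns(\ell)\le m\le C_4Ns(\ell).\tag{17}$$
Condition on everything except the interiors of the regular active pockets. Let $k$ be their number and $M'$ the mass outside these interiors. By Lemma 6, with probability at least $W(\ell)e^{-CN}$ we have $\mathcal E_\sigma$, $N/2\le k\le C_2N$ and $M'\le C_2Ns(\ell)$.

On this event, $m-M'\in[K_1ks(\ell),Tks(\ell)]$ with $T=2C_4$. If $\ell,N/2\ge N_T$, Lemma 5 gives
$$P(\mathcal E_\sigma,\ M_B=m)\ge W(\ell)\,e^{-CN}/s(\ell).\tag{18}$$

To find such a frame, fix a large integer $g$. Use the scales $g,2g,4g,\ldots,\ell^*$, where $\ell^*$ is the largest of them not exceeding $L/(1000g)$. We may assume that $L$ is large, since otherwise the range of $m$ in the theorem is empty. List frames in three stages.

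1. Increase $\ell$ from $g$ to $\ell^*$, with $b=0$ and the smallest allowed $a\ge5g\ell$. Here $N\asymp g+r/\ell$.
2. At $\ell=\ell^*$, increase $a$ and then $b$ to their largest values, in steps of $5\ell$. Here $N\le Cg^2$.
3. Decrease $\ell$ from $\ell^*$ to $g$, with $a,b$ as large as allowed. Here $N\asymp(L/\ell)^2$.

At each step, $Ns(\ell)$ changes by a factor bounded independently of $g$. Take $C_4/C_3$ equal to this bound. This fixes $T$, and we then choose $g\ge\max\{2N_T,\ell_0,16\}$. The list starts with $Ns(\ell)\le Cr$ and ends with $Ns(\ell)\ge cL^2$. So every $m$ in the range of the theorem satisfies (17) for some frame.

For this frame, $N\le C(1+U)$. In stage 1 with $r/\ell\ge g$, (17) gives $r\ell\rho(\ell)\ge cm$, so $\ell_-\le C\ell$ by (5). In stage 3 it gives $L^2\rho(\ell)\le Cm$, so $\ell_+\le C\ell$. In the other cases $N$ is bounded.

Finally, $s(\ell)\le m$, $c\ell\le n_m\le CN\ell$ and $r\le CN\ell$. By (7) and the doubling bounds for $W$ and $w$,
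$$W(\ell)/W(r)\ge N^{-C}\,w(n_m)/w(r).$$
Dividing (18) by $P(\mathcal E_\sigma)\asymp W(r)$ proves the lower bound in (1). ∎

To obtain Corollary 2, group the values of $m$ by the dyadic scale $n$ of $n_m$. By (1), such a group contributes at most $Cs(n)^qw(n)/w(r)$. As in the summation of (13), $U\ge cr/n$ for $n<r$, and $U\ge cn/L$ for attainable masses with $n>L$. These outer groups are therefore dominated by the end terms of the sum in (4).

Conversely, for $r\le n\le L$ and $n$ large, the masses $s(n)\le m\le2s(n)$ lie in the range of (1) and have bounded $U$. For dyadic $n$ these intervals have bounded overlap, which gives the matching lower bound. Terms with bounded $n$ are covered by $M_B\ge1$. For $q=1$, (5) shows that the terms grow geometrically up to constants, so the last one dominates.

For Corollary 1, note that $w(n)/w(r)\le C(r/n)^{\epsilon/2}$ by (5). Equation (4) with small $q$ shows that the laws of $M_B/s(r)$ are tight. Summing (10) over $R$ bounds their characteristic functions by $Ce^{-c\sqrt{|t|}}$ for $|t|\le\pi s(r)$. Along a weakly convergent subsequence, dominated convergence in the inversion formula gives uniform convergence to a smooth density $F$. The lower bound in (1) makes it positive.

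On the triangular lattice, take $m=\lfloor xs(r)\rfloor$ with $x$ fixed. By (5), the ratios $n_m/r$ and $\ell_-/r$ stay bounded away from $0$ and $\infty$, and so does $\ell_+/r$ if $\lambda>0$. The annulus limits of Ref. [4] then give, for large $r$,
$$n_m/r\asymp x^{1/d_B},\qquad\frac{w(n_m)}{w(r)}\asymp x^{-\psi/d_B},\qquad r/\ell_-\asymp x^{-1/(d_B-1)},\qquad(L/\ell_+)^2\asymp(\lambda^{d_B}x)^{2/\xi}.$$
If $\lambda=0$, the last relation is replaced by $L/\ell_+\to0$. Substitution in (1) gives (3).

In summary, Eq. (1) describes the two-point backbone mass pointwise, from masses of order $r$ to masses of order $L^2$. It establishes the exponent relations of Ref. [6] for connected wells, supplies both cutoffs, and determines all positive moments up to constants. For wells on a spanning cluster, the space dimension in those relations must be replaced by $d_f$. The bounds hold on the square lattice without any assumption on exponents, while the values (2) and the explicit form (3) are proved for the triangular lattice. We have not shown that the subsequential limit $F$ is unique, nor that the average is an exact power of $r/L$ rather than a power up to bounded factors.
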